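\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ann}{Ann}

\begin{document}

\title{The discrete Pompeiu equation\\ in arbitrary Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $a_1,\dots,a_n$ be distinct points of $\R^d$ $(n,d\ge2)$, and let
$f_1,\dots,f_n$ map $\R^d$ into an arbitrary Abelian group. We show that if
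$\sum_j f_j(\sigma(a_j))=0$ for every rigid motion $\sigma$, then each $f_j$ is
a generalized polynomial of degree at most $2n-4$. The bound is sharp for every
$n$ and $d$. This extends the solution of the discrete Pompeiu problem by Kiss
and Laczkovich, which concerns one complex valued function and weights with
nonzero sum. It follows that a function with values in any Abelian group is
constant as soon as it has the same sum on all congruent copies of a nonempty
finite set. In particular, every nonempty proper subset of $\R^d$ meets some of
these copies in an even number of points, and some in an odd number.
\end{abstract}

\section{Introduction}\label{s1}

The Pompeiu problem asks whether a continuous function is determined by its
integrals over the congruent copies of a given compact set. In the discrete
version the set is finite, the integrals are sums, and no regularity is required
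of the function. Following \cite{KLV}, {\it a tuple $(a_1,\dots,a_n)$ of points
of $\R^d$ has the weighted discrete Pompeiu property with respect to a family of
transformations if, for all complex $c_1,\dots,c_n$ with $\sum_jc_j\ne0$, the
only function $f\colon\R^d\to\C$ satisfying
\begin{equation}\label{eW}
\sum_{j=1}^n c_jf(\sigma(a_j))=0
\end{equation}
for all $\sigma$ in the family is $f\equiv0$.} The case $c_1=\dots=c_n=1$ gives
the discrete Pompeiu property of the set $\{a_1,\dots,a_n\}$. We are concerned
with the family of rigid motions, that is, of orientation preserving isometries.

Zeilberger \cite{Ze} studied the problem for translations of a lattice. In the
plane, De Groote and Duerinckx \cite{GD} settled the unweighted problem for
direct similarities, and Katz, Krebs and Shaheen \cite{KKS} treated the square
under isometries. Kiss, Laczkovich and Vincze \cite{KLV} proved the property
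under isometries for parallelograms, for quadrangles with rational coordinates
and for collinear sets with commensurable distances, and asked whether it holds
for all finite sets. Kiss and Laczkovich \cite{KL} answered this question: for
$d\ge2$, every tuple has the weighted discrete Pompeiu property w.r.t.\ rigid
motions. They deduced that no subset of $\R^d$ meets every congruent copy of a
finite set $E$ in exactly $m$ points, where $0<m<|E|$. To our knowledge these
are the strongest earlier results for rigid motions.

The theorem of \cite{KL} does not describe the solutions of \eqref{eW} when
$\sum_jc_j=0$, as is the case for mean value and difference equations. Nor does
it apply to sums taken modulo a prime: its proof rests on the theorem of
Evertse, Schlickewei and Schmidt \cite{ESS} on unit equations, a result about
fields of characteristic zero. For direct similarities of the plane more is
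known. By \cite[Theorem 3.4]{KLV}, complex valued functions satisfying
\begin{equation}\label{eP}
\sum_{j=1}^n f_j(\sigma(a_j))=0
\end{equation}
for every direct similarity $\sigma$ are generalized polynomials of degree at
most $n-2$, provided that the $a_j$ are distinct.

In this paper we prove the corresponding statement for rigid motions, with no
restriction on the values, and find the optimal degree. We show that {\it if
$n,d\ge2$, the points $a_j\in\R^d$ are distinct, $M$ is any Abelian group, and
$f_1,\dots,f_n\colon\R^d\to M$ satisfy \eqref{eP} for every rigid motion, then
each $f_j$ is a generalized polynomial of degree at most $2n-4$}
(Theorem~\ref{tmain}). This yields the weighted discrete Pompeiu property over
every field, and indeed for weights that are endomorphisms of $M$
(Corollary~\ref{cweight}). It also shows that a function having the same sum on
all congruent copies of a finite set is constant (Corollary~\ref{cconst}), that
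the result of \cite{KL} on intersections holds modulo every integer $q\ge2$
(Corollary~\ref{cmod}), and that the only obstruction to a signed tiling by
congruent copies of a finite set is the number of points
(Corollary~\ref{ctile}). We do not determine the largest possible degree for
each individual configuration.

The reduction to exponential functions comes from \cite{KLV} and \cite{KL}. From
\cite{KL} we also take the use of the rational parametrization of the circle, of
the roots of $qX^2+X+q$, and of orthogonal projections in higher dimensions. The
use of valuations on invariant ideals of group rings goes back to Bergman
\cite{B}; ideals invariant under the whole multiplicative group of a field are
studied in \cite{BE} and \cite{OPZ}. Our main tool is a vanishing theorem for
multiadditive functions (Theorem~\ref{tthin}). It replaces the unit equation
theorem, and it also gives the bound on the degree.

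The assumption $d\ge2$ is needed, as $f(x)=e^{\pi ix}$ satisfies $f(x)+f(x+1)=0$
on the line. The following example shows that the bound $2n-4$ cannot be lowered,
even for equation \eqref{eW}.

\begin{proposition}\label{psharp}
For every $n,d\ge2$ there are distinct points $a_1,\dots,a_n\in\R^d$, nonzero
integers $c_1,\dots,c_n$ and a generalized polynomial $f\colon\R^d\to\Q$ of
degree exactly $2n-4$ such that \eqref{eW} holds for every isometry $\sigma$.
\end{proposition}

\begin{proof}
Take a nonzero additive function $\ell\colon\R\to\Q$ with $\ell(1)=0$, and put
$f(x)=\ell(|x|^2)^{n-2}$ (so $f\equiv1$ if $n=2$). This is the nonzero diagonal
of a $(2n-4)$-additive function, so its degree is $2n-4$. If $|u|=1$ and
$j\in\Z$, then
$$f(x+ju)=\bigl(\ell(|x|^2)+2j\,\ell(\langle x,u\rangle)\bigr)^{n-2}$$
is a polynomial in $j$ of degree at most $n-2$. Hence we can take
$c_j=(-1)^j\binom{n-1}{j-1}$ and $a_j=je$, where $e$ is a unit vector.
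\end{proof}

\section{Preliminaries: generalized polynomials and subfields of $\C$}\label{s2}

Throughout, $M$ is an Abelian group and $[m]=\{1,\dots,m\}$. Let $V$ be a vector
space over $\Q$. For $f\colon V\to M$ we write $T_hf(x)=f(x+h)$ and
$\Delta_h=T_h-1$. We call $f$ a {\it generalized polynomial of degree at most
$m$} if $\Delta_{h_1}\cdots\Delta_{h_{m+1}}f=0$ for all $h_i\in V$. The zero
function has degree $-1$.

Tensor products are taken over $\Z$, and $V^{\otimes0}=\Z$. For $m\ge1$ the group
$V^{\otimes m}$ is a vector space over $\Q$. Its symmetric elements are integer
combinations of the tensors $z^{\otimes m}$; this follows from polarization and
from $z^{\otimes m}/q=q^{m-1}(z/q)^{\otimes m}$. We shall divide by integers only
in such spaces, never in $M$.

If $f$ has degree at most $m$, then $\Delta_{y_1}\cdots\Delta_{y_m}f$ is a
constant, which depends symmetrically and additively on the $y_i$. Thus it
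defines a symmetric additive map $D^mf\colon V^{\otimes m}\to M$. Conversely, if
$Q\colon V^{\otimes m}\to M$ is symmetric and additive, then
$h(y)=Q(y^{\otimes m})$ has degree at most $m$, and $D^mh=m!\,Q$. Subtracting
$D^mf(y^{\otimes m}/m!)$ from $f(y)$ and using induction, we obtain
\begin{equation}\label{erep}
f(y)=\sum_{l=0}^mQ_l(y^{\otimes l})
\end{equation}
with additive maps $Q_l\colon V^{\otimes l}\to M$. The next lemma is classical;
see \cite{Dj}.

\begin{lemma}\label{ldj}
If $s\ge1$ and $\Delta_h^sf=0$ for every $h\in V$, then $f$ is a generalized
polynomial of degree at most $s-1$.
\end{lemma}

\begin{proof}
For $E\subset[s]$ put $\alpha_E=-\sum_{r\in E}h_r/r$ and
$\beta_E=\sum_{r\in E}h_r$. Then
$$\prod_{r=1}^s(1-T_{h_r})
=\sum_{j=0}^s(-1)^j\binom sj\prod_{r=1}^s\bigl(1-T_{(1-j/r)h_r}\bigr)
=\sum_{E\subset[s]}(-1)^{|E|}T_{\beta_E}(1-T_{\alpha_E})^s,$$
since the terms with $j\ge1$ in the middle sum are zero.
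\end{proof}

Let $S^1=\{u\in\C\colon|u|=1\}$. A subfield $K\subset\C$ will be called {\it
admissible} if it is algebraically closed, closed under complex conjugation, and
of finite transcendence degree over $\Q$. Every finite subset of $\C$ lies in an
admissible field. If $K$ is admissible, then every $z\in K$ can be written as
\begin{equation}\label{etwo}
z=q(u+v),\qquad q\text{ a positive integer},\quad u,v\in K\cap S^1 .
\end{equation}
Indeed, this is clear for $z=0$. Otherwise take $q\ge|z|/2$, and let $u,v$ be the
numbers $\frac z{2q}\pm\frac z{|z|}\sqrt{|z|^2/(4q^2)-1}$.

\section{Multiadditive functions and the unit circle}\label{s3}

In this section we fix an admissible field $K$ and an integer $m\ge1$. We put
$U=K\cap S^1$, and work in the commutative $\Q$-algebra $A=K^{\otimes m}$. For
$z\in K$, let $z_{(i)}\in A$ be the tensor having $z$ in the $i$th place and $1$
elsewhere. For $I\subset[m]$ we write $I^c=[m]\setminus I$ and
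$z^I=\prod_{i\in I}z_{(i)}$, and we define three subrings of $A$:
\begin{itemize}
\item $A_I$ is generated by the elements $z_{(i)}$ $(z\in K,\ i\in I)$; in
particular, $A_\emptyset=\Z$;
\item $S_I$ consists of the integer combinations of the elements $u^I$
$(u\in U)$;
\item $R_I$ consists of the finite sums of elements $u^Ix$
$(u\in U,\ x\in A_{I^c})$.
\end{itemize}
If $J\subset I$, then $S_I\subset R_I\subset R_J$. The permutations of $[m]$ act
on $A$. Let $G_I$ be the group of those which fix $I^c$ pointwise, and put
$\av_I(w)=|G_I|^{-1}\sum_{\pi\in G_I}\pi w$. The elements of $R_I$ are
$G_I$-invariant. By the description of symmetric tensors in Section~\ref{s2},
every $G_I$-invariant $w\in A$ is a finite sum
\begin{equation}\label{einv}
w=\sum_\nu z_\nu^I\,y_\nu\qquad(0\ne z_\nu\in K,\ y_\nu\in A_{I^c}).
\end{equation}

For $i\ne j$, let $\dd_{ij}=\dd_{ji}$ be the ideal of $A$ generated by the
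elements $z_{(i)}-\bar z_{(j)}$ $(z\in K)$. A prime ideal $\p$ of $A$ is {\it
$I$-good} if it contains no $\dd_{ij}$ with $i,j\in I$. Every prime $\p$ gives
embeddings $\iota_i(z)=z_{(i)}+\p$ of $K$ into the quotient field of $A/\p$.
Writing $\bar\iota(z)=\iota(\bar z)$, we see that $\p$ is $I$-good if and only if
$\iota_i\ne\bar\iota_j$ for all $i,j\in I$. (For $i=j$ this is automatic, since
$\sqrt{-1}\in K$.)

\begin{lemma}\label{lloc}
Let $|I|=k\ge1$, and let $\p$ be an $I$-good prime.
\begin{itemize}
\item[{\rm(i)}] For any finitely many $G_I$-invariant elements $b\in A_I$ there
is an $s\in S_I\setminus\p$ such that $sb\in S_I$ for each of them.
\item[{\rm(ii)}] There are integers $n_u$ $(u\in U)$, all but finitely many of
them zero, such that $\sum_un_uu^{\otimes r}=0$ for $0\le r<k$, while
$\sum_un_uu^I\notin\p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ be the set of those $b\in A_I$ for which $sb\in S_I$ with some
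$s\in S_I\setminus\p$. This is a ring containing $\Q$. For (i) it suffices to show
that $z^I\in B$ for every $z\in K$.

Put $W=\{t\in K\colon\bar t=-t\}$. Every $z\in K$ is of the form $t+t'\sqrt{-1}$
with $t,t'\in W$, so $W$ generates the ring $K$. As $\p$ is $I$-good, the set
$\{t\in W\colon\iota_i(t)+\iota_j(t)=0\}$ is a proper $\Q$-subspace of $W$ for
all $i,j\in I$. Call $t\in W$ {\it generic} if it lies in none of these finitely
many subspaces. Generic elements exist; fix one of them, $t$.

For every positive integer $q$ we have $u_q=(q+t)/(q-t)\in U$. Let $e_0=1$,
$e_1,\dots,e_k$ be the elementary symmetric polynomials of the elements
$t_{(i)}$ $(i\in I)$. The identity
$\prod_{i\in I}(q+t_{(i)})=u_q^I\prod_{i\in I}(q-t_{(i)})$ says that
\begin{equation}\label{elin}
\sum_{l=0}^kc_{q,l}\,e_l=0,\qquad\text{where }\
c_{q,l}=q^{k-l}\bigl(1-(-1)^lu_q^I\bigr)\in S_I .
\end{equation}
We claim that the columns of the matrix $(c_{q,l})$ $(q\ge1,\ 1\le l\le k)$ are
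linearly independent over the quotient field of $A/\p$. Suppose that
$\sum_{l=1}^kc_{q,l}x_l=0$ in this field for every $q$, and put
$$h(X)=\sum_{l=1}^kx_lX^{k-l},\qquad p(X)=\prod_{i\in I}(X+\iota_i(t)).$$
Then $h(q)p(-q)=h(-q)p(q)$ for every $q$, and so $h(X)p(-X)=h(-X)p(X)$. Since $t$
is generic, $p(X)$ and $p(-X)$ are coprime. Thus $p$ divides $h$, and
$\deg h<k$ gives $h=0$. This proves the claim.

Consequently, there are $q_1,\dots,q_k$ such that
$\delta=\det(c_{q_a,l})_{a,l=1}^k$ belongs to $S_I\setminus\p$. By \eqref{elin}
and Cramer's rule, $\delta e_l\in S_I$, and thus $e_l\in B$ for every $l$. Put
$\tr z=\sum_{i\in I}z_{(i)}$. We have proved that $\tr t$ and $\tr(t^2)$ belong
to $B$ whenever $t$ is generic. If $t'\in W$ is arbitrary, then $t'+\lambda t$ is
generic for all but finitely many $\lambda\in\Q$. By interpolation in $\lambda$,
we find that $\tr t'$ and $\tr(t'^2)$ belong to $B$ for all $t'\in W$. By
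polarization, $\tr(t't'')\in B$ for all $t',t''\in W$. Therefore $\tr z\in B$ for
every $z\in K$. By Newton's identities, $z^I$ is a polynomial in
$\tr z,\dots,\tr(z^k)$ with rational coefficients, and (i) follows.

For (ii), denote the basis elements of the group ring $\Z[U]$ by $\langle
u\rangle$, and define the integers $n_u$ by
$$\sum_un_u\langle u\rangle=\theta=\bigl(1+(-1)^k\langle-1\rangle\bigr)\cdot
\det\Bigl(q_a^{k-l}\bigl(1-(-1)^l\langle u_{q_a}\rangle\bigr)\Bigr)_{a,l=1}^k .$$
Then $\sum_un_uu^I=2\delta\notin\p$. Let $0\le r<k$, and apply the ring
homomorphism $\langle u\rangle\mapsto u^{\otimes r}$ to $\theta$. If $k-r$ is
odd, the first factor becomes zero. If $k-r$ is even, then identity \eqref{elin},
written in $K^{\otimes r}$ with $r$ in place of $k$, shows that column $k-r$ of
the matrix becomes a linear combination of the later columns. (For $r=0$ it
becomes the zero column.) So the determinant becomes zero.
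\end{proof}

The additive maps $P\colon A\to M$ form an $A$-module under $(wP)(x)=P(wx)$. Let
$I\ne\emptyset$. We say that $P$ is {\it $I$-thin} if for every $w\in A$ and
every $I$-good prime $\p$ there is an $s\in S_I\setminus\p$ such that
$P(wsR_I)=0$. Informally, $P$ is concentrated where two of the variables indexed
by $I$ are conjugate. The $I$-thin maps form a submodule; for a sum of two maps
we take the product of the two elements $s$. If $P$ is $I$-thin and $\pi$ is a
permutation, then $P\circ\pi$ is $\pi^{-1}(I)$-thin.

\begin{lemma}\label{lcircle}
Let $I\ne\emptyset$, and let $P\colon A\to M$ be additive and $G_I$-invariant.
Suppose that for every $x\in A_{I^c}$ there is a generalized polynomial
$\psi\colon K\to M$ of degree less than $|I|$ such that $P(u^Ix)=\psi(u)$ for all
$u\in U$. Then $P$ is $I$-thin.
\end{lemma}

\begin{proof}
Let $\p$ be $I$-good, take the integers $n_u$ of Lemma~\ref{lloc}(ii), and put
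$s_0=\sum_un_uu^I$. For $v\in U$ and $x\in A_{I^c}$ we have
$P(s_0v^Ix)=\sum_un_u\psi(uv)$, and this is zero by \eqref{erep}. Thus
$P(s_0R_I)=0$. Given $w\in A$, by \eqref{einv} and Lemma~\ref{lloc}(i) there is
an $s_1\in S_I\setminus\p$ with $s_1\av_I(w)\in R_I$. If $y\in R_I$, then
$s_0s_1y$ is $G_I$-invariant, and hence
$P(ws_0s_1y)=P(s_0s_1\av_I(w)y)=0$.
\end{proof}

\begin{lemma}\label{lup}
Let $\emptyset\ne J\subset I$, and let $P$ be $J$-thin. For every $w\in A$ and
every $I$-good prime $\p$ there is an $s\in S_I\setminus\p$ such that
$P(wsR_J)=0$. In particular, $P$ is $I$-thin.
\end{lemma}

\begin{proof}
The set $\{s\in S_J\colon P(wsR_J)=0\}$ is an ideal of $S_J$. It is contained in
none of the primes $\pi^{-1}\p$ $(\pi\in G_I)$, as these are $J$-good. By prime
avoidance, it has an element $s_0$ lying outside all of them. Put
$$b=\prod_{\pi\in G_I}\pi s_0=s_0b',\qquad
b'=\prod_{\pi\in G_I,\ \pi\ne{\rm id}}\pi s_0 .$$
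Then $b$ is a $G_I$-invariant element of $A_I\setminus\p$. Since $s_0$ is
$G_J$-invariant, so is $b'$. By \eqref{einv} and
$z^J=z^I\cdot(z^{-1})^{I\setminus J}$, the element $b'$ is a sum of terms $z^Iy$
with $y\in A_{J^c}$. Lemma~\ref{lloc}(i) now gives an $s_1\in S_I\setminus\p$
such that $s_1b\in S_I$ and $s_1b'\in R_J$. Then $s=s_1b$ belongs to
$S_I\setminus\p$, and $sR_J\subset s_0R_J$.
\end{proof}

\begin{theorem}\label{tthin}
If an additive map $P\colon A\to M$ is $I$-thin for every $I\subset[m]$ with
$|I|\ge m/2$, then $P=0$.
\end{theorem}

The following lemma is the only place where the finiteness of the transcendence
degree of $K$ is used.

\begin{lemma}\label{lrad}
Every nonzero element of an $A$-module has a nonzero multiple whose annihilator
is a radical ideal.
\end{lemma}

\begin{proof}
Let $K_0$ be the field generated by a transcendence basis of $K$. The ring
$A_0=K_0^{\otimes m}\subset A$ is a localization of a polynomial ring over $\Q$
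in finitely many variables, so it is Noetherian. Choose a nonzero multiple $P$ of
the given element for which $\p_0=A_0\cap\Ann P$ is maximal. Every nonzero
multiple of $P$ has the same annihilator $\p_0$ in $A_0$. Therefore $\p_0$ is
prime, and the elements of $A_0\setminus\p_0$ are not zero divisors on
$A/\Ann P$. Inverting them, we embed $A/\Ann P$ into an algebra over the quotient
field $\kappa$ of $A_0/\p_0$. This algebra is generated by the images of the
elements $z_{(i)}$, each of which is a root of a separable polynomial over
$\kappa$. Finitely many such elements generate a quotient of a finite product of
fields. Hence the algebra has no nonzero nilpotent element.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tthin}]
The maps satisfying the hypothesis form an $A$-module $\mathcal T$, which is
invariant under permutations. Suppose that $\mathcal T\ne0$. Let $r$ be the
largest integer with $0\le2r\le m$ such that some nonzero $P\in\mathcal T$ is
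annihilated by
$$\ee=\dd_{1,2}+\dd_{3,4}+\dots+\dd_{2r-1,2r}$$
(where $\ee=0$ if $r=0$). Put $F=[m]\setminus[2r]$. We may assume that $P$ is
$G_F$-invariant. Indeed, if $P(w)\ne0$, then the map $x\mapsto P(w\av_F(x))$
belongs to $\mathcal T$, is annihilated by $\ee$, and is nonzero at $x=1$.

We claim that {\it no prime $\p$ containing $\Ann P$ is $F$-good.} Suppose that
$\p$ is such a prime. Since $\ee\subset\p$, we have
$\iota_{2l-1}=\bar\iota_{2l}$ for $l=1,\dots,r$. Select one embedding from each
of the distinct pairs $\{\iota_i,\bar\iota_i\}$ $(i\in[m])$ in such a way that
$\iota_i$ is selected for every $i\in F$. This is possible, as $\p$ is $F$-good.
Let $I$ be the set of those $i$ for which $\iota_i$ is selected. Then $\p$ is
$I$-good, and $I=F\cup H$, where $H\subset[2r]$ contains exactly one element of
each pair $\{2l-1,2l\}$. Applying Lemma~\ref{lup} to each $J$ and multiplying the
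resulting elements, we obtain an $s\in S_I\setminus\p$ such that
\begin{equation}\label{ehalf}
P(sR_J)=0\qquad\text{for every $J\subset I$ with $|J|\ge m/2$.}
\end{equation}

We show that $P(sx)=0$ for every $x\in A$. Both $P$ and $s$ are $G_F$-invariant,
so we may replace $x$ by $\av_F(x)$. By \eqref{einv}, it is enough to consider
$x=z^Fy$ with $y\in A_{[2r]}$. Since $P$ vanishes on $\ee$, we may assume that
$y\in A_{[2r]\setminus H}$. Writing $z=q(u+v)$ as in \eqref{etwo}, we have
$$z^Fy=q^{|F|}\sum_{F_1\subset F}u^{F_1}v^{F\setminus F_1}y .$$
Consider one term. By the symmetry between $u$ and $v$, we may assume that
$|F_1|\ge|F|/2$. Then $J=F_1\cup H$ is a subset of $I$ having at least $m/2$
elements, and
$$u^{F_1}v^{F\setminus F_1}y=u^J\cdot v^{F\setminus F_1}\,\bar u^H\,y
\equiv u^J\cdot v^{F\setminus F_1}\,u^{[2r]\setminus H}\,y\pmod{\ee}.$$
The last expression belongs to $R_J$, so \eqref{ehalf} gives $P(sx)=0$. Thus
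$s\in\Ann P\subset\p$, a contradiction. This proves the claim.

By the claim, the product $\dd$ of the ideals $\dd_{ij}$ $(i,j\in F,\ i<j)$ is
contained in every prime containing $\Ann P$. In particular, $|F|\ge2$. By
Lemma~\ref{lrad}, $\dd$ annihilates a nonzero multiple of $P$. Applying the
factors of $\dd$ one at a time, we find a nonzero multiple of $P$ that is
annihilated by a single $\dd_{ij}$ with $i,j\in F$. It belongs to $\mathcal T$,
and it is still annihilated by $\ee$. After a permutation of $F$ we have
$\{i,j\}=\{2r+1,2r+2\}$, which contradicts the maximality of $r$.
\end{proof}

\section{Additive and exponential functions}\label{s4}

Our first application of Theorem~\ref{tthin} says that any finite set of nonzero
complex numbers can be rotated off a proper $\Q$-subspace of $\C$.

\begin{proposition}\label{padd}
Let $\ell$ be a nonzero additive map from $\C$ into a torsion free Abelian group,
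and let $b_1,\dots,b_k$ be nonzero complex numbers. Then there is a $u\in S^1$
such that $\ell(ub_j)\ne0$ for every $j$.
\end{proposition}

\begin{proof}
Composing $\ell$ with a suitable homomorphism, we may assume that its values are
rational. Suppose that $\prod_j\ell(ub_j)=0$ for every $u\in S^1$. Choose an
admissible field $K$ which contains the $b_j$ and on which $\ell$ is not
identically zero. Let $m=4k$, and define the nonzero map $P\colon A\to\Q$ by
$P(z_1\otimes\dots\otimes z_m)=\prod_i\ell(z_i)$. For $J\subset[m]$ with $|J|=k$
put
$$\delta_J=\sum_\tau\prod_{i\in J}(b_{\tau(i)})_{(i)},$$
where $\tau$ runs through the bijections $J\to[k]$. Then $\delta_JP$ is
$G_J$-invariant, and $(\delta_JP)(u^Jx)=0$ for all $u\in U$ and $x\in A_{J^c}$.
By Lemmas~\ref{lcircle} and~\ref{lup}, $\delta_JP$ is $I$-thin for every
$I\supset J$.

Let $|I|\ge2k$. We show that the elements $\delta_J$ $(J\subset I,\ |J|=k)$
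generate the unit ideal of $A$. Otherwise they lie in a maximal ideal $\p$. The
image of $\delta_J$ in $\kappa=A/\p$ is the coefficient of $\prod_{i\in J}X_i$ in
$L_1\cdots L_k$, where
$$L_j=\sum_{i\in I}\iota_i(b_j)X_i\ \in\ \kappa[X_i\colon i\in I]/(X_i^2\colon i\in I).$$
Hence $L_1\cdots L_k=0$. But multiplication by $L_j$ is injective on the
homogeneous elements of degree $l<|I|/2$, as the following standard argument
shows (cf.\ \cite{Go}). The coefficients of $L_j$ are nonzero, so after rescaling
the variables we may assume that $L_j=\sum_iX_i$. Let $N_l$ be the matrix of this
multiplication from degree $l$ to degree $l+1$ in the monomial bases, and let
$N_{-1}=0$. These are integer matrices, and
$$N_l^{\sf T}N_l=N_{l-1}N_{l-1}^{\sf T}+(|I|-2l)\,{\rm Id}$$
is positive definite. So $N_l$ is injective over every field of characteristic
zero. It follows that $L_1\cdots L_k\ne0$, a contradiction.

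Consequently, $P$ itself is $I$-thin whenever $|I|\ge2k=m/2$. This contradicts
Theorem~\ref{tthin}.
\end{proof}

\begin{theorem}\label{texp}
Let $\Omega$ be a field, and let $g$ be a homomorphism from the additive group of
$\C$ into $\Omega^*$. Let $b_1,\dots,b_N$ $(N\ge2)$ be distinct complex numbers,
and let $\varepsilon_j=\pm1$. If
\begin{equation}\label{eexp}
\sum_{j=1}^N\varepsilon_j\,g(ub_j)=0\qquad(u\in S^1),
\end{equation}
then $g\equiv1$.
\end{theorem}

\begin{proof}
Let $v$ be a valuation of $\Omega$, of any rank. Then $v\circ g$ is an additive
map into a torsion free group. If it were nonzero, then
Proposition~\ref{padd}, applied to the differences $b_i-b_j$, would give a
$u\in S^1$ for which the terms of \eqref{eexp} have distinct valuations. This is
impossible. Thus the values of $g$ lie in every valuation ring of $\Omega$, and
so they are integral over the prime ring of $\Omega$ \cite[Corollary 5.22]{AM}.

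Suppose first that $\Omega$ has characteristic $p>0$. Then we may assume that
$\Omega=\overline{\F}_p$, and the values of $g$ are roots of unity. Suppose that
$g\not\equiv1$. For some prime $q\ne p$ we have $g=g_qg'$, where the homomorphism
$g_q\not\equiv1$ has values of $q$-power order, and $g'$ has values of order
prime to $q$. Fix a homomorphism $\chi$ with kernel $\Z_q$ from the $q$-adic
numbers $\Q_q$ onto the group of roots of unity of $q$-power order in $\Omega$.
By the completeness of $\Q_q$, for each $z\in\C$ there is a unique
$\lambda(z)\in\Q_q$ such that $\chi(\lambda(z)/q^s)=g_q(z/q^s)$ for all $s\ge0$.
The map $\lambda$ is additive and nonzero, and $g_q=\chi\circ\lambda$.

The complex roots $\alpha,\alpha^{-1}$ of $qX^2+X+q$ lie in $S^1$. By Hensel's
lemma, the same polynomial has roots $\beta,\beta^{-1}\in\Q_q$ with
$|\beta|_q=q$. The sequence $x_s=\lambda(\alpha^sz)$ satisfies
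$qx_{s+2}+x_{s+1}+qx_s=0$, and thus
$$\lambda(\alpha^sz)=\lambda_1(z)\beta^s+\lambda_2(z)\beta^{-s}
\qquad(s\in\Z,\ z\in\C),$$
where $\lambda_1,\lambda_2\colon\C\to\Q_q$ are additive and not both zero.
Replacing $\alpha$ by $\alpha^{-1}$ if necessary, we may assume that
$\lambda_1\ne0$. By Proposition~\ref{padd}, there is a $u\in S^1$ such that
$\lambda_1(u(b_i-b_j))\ne0$ for all $i\ne j$. Then
$|\lambda(\alpha^su(b_i-b_j))|_q\to\infty$ as $s\to\infty$. In other words, if
$\zeta_{j,s}=g_q(\alpha^sub_j)$, then the order of $\zeta_{i,s}/\zeta_{j,s}$
tends to infinity for all $i\ne j$.

The numbers $\alpha^sub_j$ lie in the $\Z[1/q]$-module generated by the $2N$
numbers $ub_j$ and $\alpha ub_j$. The map $g'$ takes only finitely many values on
this module, because $q$th roots are unique among the roots of unity of order
prime to $q$. Let $\F\subset\Omega$ be a finite field containing these values and
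the $q^2$th roots of unity. By \eqref{eexp}, applied with $\alpha^su$, the
elements $\zeta_{1,s},\dots,\zeta_{N,s}$ are linearly dependent over $\F$ for
every $s$. If $s$ is large, then no two of them have their quotient in $\F$.

These two statements are incompatible. Let $q^a$ be the largest power of $q$
dividing $|\F|-1$, and let $\zeta$ be a root of unity of order $q^{a+t}$,
$t\ge0$. As $a\ge2$, the multiplicative order of $|\F|$ modulo $q^{a+t}$ is
$q^t$. Hence $\zeta$ has degree $q^t$ over $\F$, while $\zeta^{q^t}\in\F$. So
every power of $\zeta$ is an $\F^*$-multiple of one of the linearly independent
elements $1,\zeta,\dots,\zeta^{q^t-1}$. For a suitable $t$ all the $\zeta_{j,s}$
are powers of $\zeta$, and we have a contradiction. This settles the case of
positive characteristic.

Now let $\Omega$ have characteristic zero. The values of $g$ are units of the
ring $\mathcal O$ of algebraic integers in $\Omega$. Reducing $g$ modulo a
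maximal ideal of $\mathcal O$ and using the case already proved, we find that
$g(z)-1$ lies in every maximal ideal of $\mathcal O$. A nonzero element of
$\mathcal O$ divides a positive integer, and so it lies outside the maximal
ideals above all large primes. Thus $g(z)=1$ for every $z$.
\end{proof}

\section{Rigid motions}\label{s5}

\begin{theorem}\label{tmain}
Let $n,d\ge2$, let $a_1,\dots,a_n$ be distinct points of $\R^d$, and let $M$ be
an Abelian group. If the functions $f_1,\dots,f_n\colon\R^d\to M$ satisfy
$\sum_{j=1}^nf_j(\sigma(a_j))=0$ for every rigid motion $\sigma$, then each $f_j$
is a generalized polynomial of degree at most $2n-4$.
\end{theorem}

For $d=2$ we identify the plane with $\C$, and the hypothesis becomes
\begin{equation}\label{eplane}
\sum_{j=1}^nf_j(x+ua_j)=0\qquad(x\in\C,\ u\in S^1).
\end{equation}

\begin{lemma}\label{lpoly}
If $a_1,\dots,a_n\in\C$ $(n\ge2)$ are distinct and $f_1,\dots,f_n\colon\C\to M$
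satisfy \eqref{eplane}, then each $f_j$ is a generalized polynomial.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group ring of the additive group of $\C$ over $\Z$, with
basis $T_z$ $(z\in\C)$. It acts on functions by translation. Let $\mathcal I$ be
the ideal generated by the determinants $\det(T_{u_ia_j})_{i,j=1}^n$, where
$u_1,\dots,u_n\in S^1$. We have $\sum_jT_{u_ia_j}f_j=0$ for every $i$.
Multiplying by the adjugate matrix, we see that $\mathcal I$ annihilates each
$f_j$. Clearly, $\mathcal I$ is invariant under the automorphisms
$T_z\mapsto T_{uz}$ $(u\in S^1)$.

We can choose $u_1,\dots,u_n\in S^1$ such that the numbers
$b_\pi=\sum_iu_ia_{\pi(i)}$ are distinct for the $n!$ permutations $\pi$. Indeed,
each difference $b_\pi-b_{\pi'}$ is a nonzero linear form in the $u_i$, and so it
vanishes only on a null set of $(S^1)^n$. Then
$\sum_\pi{\rm sgn}(\pi)T_{ub_\pi}\in\mathcal I$ for every $u\in S^1$. If $\p$ is
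a prime ideal of $\Lambda$ containing $\mathcal I$, then Theorem~\ref{texp}
applies to the map $z\mapsto T_z+\p$ into the quotient field of $\Lambda/\p$, and
gives $T_1-1\in\p$. Hence $(T_1-1)^r\in\mathcal I$ for some $r\ge1$. By
invariance, $(T_u-1)^r\in\mathcal I$ for every $u\in S^1$.

Let $z\in\C$, and write $z=q(u+v)$ as in \eqref{etwo}. Then $T_z-1$ lies in the
ideal generated by $T_u-1$ and $T_v-1$, and therefore
$(T_z-1)^{2r-1}\in\mathcal I$. Thus $\Delta_z^{2r-1}f_j=0$ for every $z$, and
Lemma~\ref{ldj} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
First let $d=2$. By Lemma~\ref{lpoly}, the $f_j$ are generalized polynomials.
Let $m$ be the largest of their degrees, say $m=\deg f_1$, and suppose that
$m\ge2n-3$. Choose an admissible field $K$ containing $a_1,\dots,a_n$ such that
$f_1|_K$ still has degree $m$. In the notation of Section~\ref{s3}, put
$$P_j=D^m(f_j|_K)\colon A\to M,\qquad Q_J=\sum_{j=1}^na_j^JP_j\quad(J\subset[m]).$$
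Then $P_1\ne0$, and $Q_J$ is $G_J$-invariant. Taking $m$th differences in $x$ in
\eqref{eplane}, we obtain $Q_\emptyset=0$.

Let $|J|=k\ge1$, and let $x=\prod_{i\notin J}(x_i)_{(i)}$ with $x_i\in K$. The
functions $h_j=\bigl(\prod_{i\notin J}\Delta_{x_i}\bigr)f_j$ have degree at most
$k$, and they also satisfy \eqref{eplane}. Hence the function
$\varphi(y)=\sum_jh_j(a_jy)$ $(y\in K)$ has degree at most $k$, and vanishes on
$U$. Identifying $K^{\otimes k}$ with $A_J$, we have $D^k\varphi(w)=Q_J(wx)$.
Therefore
$$\psi(y)=Q_J(y^Jx)-k!\,\varphi(y)$$
has degree less than $k$, and $\psi(u)=Q_J(u^Jx)$ for $u\in U$. As the elements
$x$ considered generate $A_{J^c}$ additively, Lemma~\ref{lcircle} shows that
$Q_J$ is $J$-thin.

Now let $I=\{i_2,\dots,i_n\}\subset[m]$ have $n-1$ elements. For every $j$,
$$\prod_{l=2}^n(a_j-a_l)_{(i_l)}=\sum_{J\subset I}\gamma_J\,a_j^J,
\qquad\text{where }\ \gamma_J=\prod_{l\colon i_l\notin J}(-a_l)_{(i_l)}.$$
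The left hand side is zero for $j\ge2$, and it is a unit $\gamma$ of $A$ for
$j=1$. Multiplying by $P_j$ and summing over $j$, we obtain
$\gamma P_1=\sum_{J\subset I}\gamma_JQ_J$. By Lemma~\ref{lup}, the right hand
side is $I$-thin, and hence so is $P_1$. By Lemma~\ref{lup} again, $P_1$ is
$I$-thin whenever $|I|\ge n-1$. Since $m/2\ge n-3/2$, this includes every $I$
with $|I|\ge m/2$. Theorem~\ref{tthin} gives $P_1=0$, a contradiction. The case
$d=2$ is proved.

Let $d\ge3$ and $h\in\R^d$, and let $\Pi$ be a two-dimensional linear subspace
containing $h$. Rotating the points $a_j$ does not affect the hypothesis, so we
may assume that their orthogonal projections $a_j'$ to $\Pi$ are distinct. Put
$a_j''=a_j-a_j'$, and fix $c\in\Pi^\perp$. If $\tau$ is a rigid motion of $\Pi$,
then $y'+y''\mapsto\tau(y')+y''+c$ $(y'\in\Pi,\ y''\in\Pi^\perp)$ is a rigid
motion of $\R^d$. Thus the functions $y\mapsto f_j(y+a_j''+c)$ on $\Pi$ satisfy
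the hypothesis with the points $a_j'$, and their degrees are at most $2n-4$. As
$c$ is arbitrary, $\Delta_h^{2n-3}f_j=0$ on $\R^d$. This holds for every $h$, and
Lemma~\ref{ldj} completes the proof.
\end{proof}

\section{Weights, congruences and signed tilings}\label{s6}

In this section $d\ge2$, $E=\{a_1,\dots,a_n\}\subset\R^d$ has $n\ge1$ elements,
and a {\it copy} of $E$ is its image under a rigid motion. The corollaries are
trivial for $n=1$, so in the proofs we assume $n\ge2$. The first one reduces to
the theorem of Kiss and Laczkovich when $M=\C$ and the $c_j$ are complex numbers.

\begin{corollary}\label{cweight}
Let $c_1,\dots,c_n$ be endomorphisms of an Abelian group $M$ whose sum is
injective. If $f\colon\R^d\to M$ satisfies \eqref{eW} for every rigid motion
$\sigma$, then $f\equiv0$.
\end{corollary}

\begin{proof}
Put $c=\sum_jc_j$. By Theorem~\ref{tmain}, each $c_jf$ is a generalized
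polynomial. Hence so is $cf$ and, by injectivity, so is $f$. Suppose that
$m=\deg f\ge0$. Taking $m$th differences in $\sum_jc_jf(x+a_j)=0$, we obtain
$c\circ D^mf=0$. Thus $D^mf=0$, which is impossible.
\end{proof}

\begin{corollary}\label{cconst}
Let $M$ be an Abelian group. If $f\colon\R^d\to M$ has the same sum on every copy
of $E$, then $f$ is constant. In particular, the functions having sum zero on
every copy of $E$ are exactly the constants $b\in M$ with $nb=0$.
\end{corollary}

\begin{proof}
Let $c$ be the common value of the sums. Theorem~\ref{tmain}, applied to
$f-c,f,\dots,f$, shows that $f$ is a generalized polynomial. Suppose that
$m=\deg f\ge1$. Taking $m$th differences in $\sum_jf(x+a_j)=c$, we obtain
$n\,D^mf=0$. Then $D^mf(w)=n\,D^mf(w/n)=0$ for every $w$, which is impossible.
\end{proof}

\begin{corollary}\label{cmod}
Let $q\ge2$ be an integer, and let $S$ be a nonempty proper subset of $\R^d$.
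Then there are copies $E',E''$ of $E$ such that
$|S\cap E'|\not\equiv|S\cap E''|\pmod q$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cconst} to the characteristic function of $S$, regarded as a
map into $\Z/q\Z$.
\end{proof}

\begin{corollary}\label{ctile}
A finitely supported function $h\colon\R^d\to\Z$ is a finite integer combination
of characteristic functions of copies of $E$ if and only if $n$ divides
$\sum_xh(x)$.
\end{corollary}

\begin{proof}
The condition is clearly necessary. Let $M$ be the group of finitely supported
functions $\R^d\to\Z$ modulo the integer combinations in question, and let
$f(x)\in M$ be the class of the characteristic function of $\{x\}$. Then $f$ has
sum zero on every copy of $E$. By Corollary~\ref{cconst}, $f\equiv b$ with
$nb=0$. The class of $h$ is $\bigl(\sum_xh(x)\bigr)b$, and this is zero if $n$
divides $\sum_xh(x)$.
\end{proof}

\end{document}
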